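\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[unicode]{hyperref}

\title{Non-integrability of skew pentagram maps in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathcal{P}}
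\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\begin{document}

\begin{abstract}
A skew pentagram map acts on polygons in $\CP^d$ by intersecting $d$ diagonal hyperplanes, which may have different shapes. Khesin and Soloviev conjectured that such a map can be integrable only if it is equivalent to a map whose diagonals all have the same shape. We prove this in every dimension for the maps whose diagonals are pairwise vertex-disjoint: if the shapes differ, then on twisted $n$-gons, with $n$ a large prime, the map has too few rational first integrals to be Liouville integrable. For almost all skew maps we show that the monodromy provides the only rational first integrals. The proofs rest on the linearization of the map at polygons inscribed in exponential curves, and on limits of this linearization in which the dimension drops by one.
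\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

The pentagram map of R.~Schwartz~\cite{Schwartz} replaces a plane polygon by the polygon cut out by its shortest diagonals. It is Liouville integrable on twisted polygons, by a theorem of Ovsienko, Schwartz, and Tabachnikov~\cite{OST}, and its algebraic-geometric integrability is due to Soloviev~\cite{Soloviev}. Integrable analogues in higher dimensions were found in~\cite{GSTV, KS13, KS16, Izosimov}, and were unified by Izosimov and Khesin in~\cite{IK}. All of them are, or are restrictions of, \emph{generalized pentagram maps} $T_{I,J}$. For these maps each new vertex is an intersection of $d$ diagonal hyperplanes which differ only by shifts of the indices.

One may also intersect diagonals of different shapes. Given $d$-element sets $A_1,\dots,A_d\subset\Z$, Khesin and Soloviev define in~\cite{KS15} the \emph{skew pentagram map}
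\begin{equation}\label{eq:map}
    T(v)_i=\bigcap_{k=1}^d \Span\{v_{i+a} : a\in A_k\}.
\end{equation}
On the basis of numerical experiments with heights, they conjecture that equivalence to some $T_{I,J}$ is necessary for integrability (see Conjecture~4.7(b) of~\cite{KS15}, which also covers maps on tuples of polygons). For $d=2$, Weinreich proved in~\cite{Weinreich} that infinitely many skew maps have dynamical degree $4$, and that one of them preserves no fibration on a surface of symmetric octagons. We know of no published proof of non-integrability for a skew map with $d\geq 3$.

In this paper we prove the conjecture, in all dimensions, for the maps \eqref{eq:map} in which no two diagonals share a vertex.

\begin{theoremalph}[=\,Theorem~\ref{thm:main}]
    Let $d\geq2$, and let $A_1,\dots,A_d$ be pairwise disjoint and not all translates of one set. As $n\to\infty$ through the primes, the map \eqref{eq:map} has at most $\frac{d-1}{2}n+o(n)$ independent rational first integrals on the $dn$-dimensional space of twisted $n$-gons. In particular, it is not Liouville integrable for any large prime $n$.
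\end{theoremalph}

For most maps the conclusion is much stronger.

\begin{theoremalph}[=\,Theorem~\ref{thm:generic}]
    Let $A_1,\dots,A_d$ be pairwise disjoint, and suppose that the distance between the two smallest elements of $A_k$ is different for each $k$. Then for all large primes $n$, every rational first integral of \eqref{eq:map} on twisted $n$-gons is a function of the monodromy.
\end{theoremalph}

Among all choices of $A_1,\dots,A_d\subset\{1,\dots,N\}$, the proportion satisfying these hypotheses tends to $1$ as $N\to\infty$. In the plane disjointness costs nothing, since two diagonals with a common vertex give a shift. For $d\geq3$ it is a real restriction, and we do not settle the conjecture for diagonals with common vertices.

Our starting point, in Section~\ref{sec:linear}, is that the polygons $v_i=(\lambda_0^i:\dots:\lambda_d^i)$ are fixed by $T$ up to projective equivalence. By a principle going back to Poincar\'e, first integrals force multiplicative relations between the multipliers at a fixed point. We regard the multipliers as algebraic functions of $\lambda$. As $\lambda_d\to\infty$ or $\lambda_0\to0$, all but one of them tend to the multipliers of a skew map in dimension $d-1$. In Section~\ref{sec:relations} this allows us to find their Galois group and to reduce Theorem~B to the plane. Finally, in Section~\ref{sec:nonint} we prove Theorem~A. The delicate case is that of a skew map whose two limits are both of type $T_{I,J}$, and it requires expanding beyond the leading order.


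\section{Background and notation}

\subsection{Skew pentagram maps}

We follow~\cite{KS15} and work over $\C$. A rational first integral of the real map extends to the complex one, so our results hold over the reals as well.

\begin{definition}
    A \emph{twisted $n$-gon} is a sequence $(v_i)_{i\in\Z}$ in $\CP^d$ with $v_{i+n}=Mv_i$ for some $M\in\PGL(d+1,\C)$, its \emph{monodromy}. We write $\P_n$ for the space of generic twisted $n$-gons modulo projective transformations.
\end{definition}

The space $\P_n$ has dimension $dn$. The conjugacy class of $M$ gives $d$ independent functions on it, which are preserved by every map \eqref{eq:map}.

\begin{definition}
    A \emph{configuration} in dimension $d\geq1$ is a collection $\A=\{A_1,\dots,A_d\}$ of pairwise disjoint $d$-element subsets of $\Z$. We denote the map \eqref{eq:map} by $T_\A$. The configuration is \emph{uniform} if all the $A_k$ are translates of one set. The \emph{gaps} of $A_k$ are the differences of its consecutive elements.
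\end{definition}

If $\A$ is uniform, then $T_\A$ is a map $T_{I,J}$ up to a shift of indices.

\subsection{First integrals and resonances}

We call a rational map \emph{Liouville integrable} if it preserves a rational Poisson structure and has a complete set of rational first integrals in involution. On a space of dimension $N$ such a set has at least $N/2$ independent members, and this is the only consequence of integrability that we use. We will bound the number of integrals by the following form of Poincar\'e's criterion.

\begin{prop}[Ferragut--Gasull--Zhang~\cite{FGZ}]\label{prop:FGZ}
    Let $f$ be a germ of an analytic diffeomorphism of $(\C^N,0)$ whose differential has eigenvalues $\nu_1,\dots,\nu_N$. The number of functionally independent meromorphic first integrals of $f$ is at most the rank of the lattice $\{m\in\Z^N:\prod\nu_i^{m_i}=1\}$.
\end{prop}

Throughout, $n$ is a prime which is sufficiently large in terms of $\A$, and $\zeta,\zeta'$ are primitive $n$th roots of unity. We use two facts about such $n$ without further mention. A bounded number of distinct $n$th roots of unity are linearly independent over any fixed number field. Also, a fixed nonconstant rational function of $\zeta$ avoids any fixed finite set of values.


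\section{Linearization at exponential polygons}\label{sec:linear}

\subsection{Kinematics: Exponential polygons and their diagonals}

Let $K=\C(\lambda_0,\dots,\lambda_d)$, and let $R=K^{d+1}$ with coordinatewise multiplication. Put $x=(\lambda_0,\dots,\lambda_d)\in R$. The \emph{exponential polygon} has the lifted vertices $x^i$, $i\in\Z$. Any $d+1$ of them are linearly independent, since generalized Vandermonde determinants are nonzero in $K$.

For $B\subset\Z$, let $U(B)=\Span\{x^a:a\in B\}$. If $|A|=d$, then $U(A)$ is the kernel of a covector $\ell^A$, whose components are proportional to the nonzero minors $(-1)^j\det(\lambda_i^a)_{i\neq j,\,a\in A}$.

We will use the two small parameters
\begin{equation*}
    \omega=1/\lambda_d,\qquad \e=\lambda_0 .
\end{equation*}
Let $R'$ and $U'(B)$ be the analogues of $R$ and $U(B)$ for the variables $\lambda_0,\dots,\lambda_{d-1}$. If $A$ has maximum $\tau$ and last gap $g$, and $A'=A\setminus\{\tau\}$, then expanding the minors in $\lambda_d$ gives, after rescaling,
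\begin{equation}\label{eq:covector}
    \ell^A=\Big(\ell^{A'}+\O(\omega^g),\ -\omega^\tau\big(\ell^{A'}(x^\tau)+\O(\omega)\big)\Big),
\end{equation}
where $\ell^{A'}$ is a covector on $R'$ and $\ell^{A'}(x^\tau)\neq0$. Each statement about $\omega\to0$ has a mirror image about $\e\to0$, obtained by the \emph{reflection} $A\mapsto-A$, $\lambda_j\mapsto1/\lambda_{d-j}$.

\begin{lemma}\label{lem:transversal}
    Let $B_1,\dots,B_r\subset\Z$ be pairwise disjoint, with $|B_k|\leq d+1$ and $\sum_k(d+1-|B_k|)\geq d+1$. Then $\bigcap_kU(B_k)=0$.
\end{lemma}

\begin{proof}
    We use induction on $d$, the case $d=0$ being trivial. We may assume that $1\leq|B_k|\leq d$ for all $k$, and that $B_1$ has the smallest maximum $b$. Multiply the last coordinate by $\omega^b$ and let $\omega\to0$. Then $U(B_1)$ tends to the graph of a linear function on $U'(B_1)$. For $k>1$, the space $U(B_k)$ tends to the sum of $U'(B_k\setminus\{\max B_k\})$ and the last coordinate axis. These limits intersect in zero by the inductive hypothesis, and the dimension of an intersection cannot drop in a limit.
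\end{proof}

\begin{cor}\label{cor:nonzero}
    For any configuration, $\bigcap_kU(A_k)$ is spanned by one vector $w=(\mu_0,\dots,\mu_d)$, and all $\mu_j$ are nonzero. All coefficients in the expansions $w=\sum_{a\in A_k}c^k_ax^a$ are nonzero. The same holds for the expansion of $w$ in a basis $\{x^a:a\in B\}$ with $B$ disjoint from all the $A_k$.
\end{cor}

\begin{proof}
    Apply the lemma after adding one more disjoint $d$-element set, or after deleting one element of $A_k$. This gives every claim except $\mu_j\neq0$. If one $\mu_j$ vanished, then all would, by symmetry in the variables.
\end{proof}

\subsection{Dynamics: The symbol of the linearized map}

The map $T_\A$ sends $(x^i)$ to the projectively equivalent polygon $(wx^i)$. Let us perturb the vertices to $x^i(1+tz^i\xi)$, with $\xi\in R$. To first order in $t$ the image is $wx^i(1+tz^i\eta)$, where the coplanarity conditions in \eqref{eq:map} give
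\begin{equation*}
    \ell^{A_k}(w\eta)=\sum_{a\in A_k}c^k_az^a\,\ell^{A_k}(x^a\xi),\qquad k=1,\dots,d.
\end{equation*}
Both $\xi$ and $\eta$ matter only modulo $(1,\dots,1)$. The dual of this quotient is the space $H$ of rows with zero sum, and for each $k$ the rows $v^k_a=(\ell^{A_k}_j\lambda_j^a)_{j=0}^d$, $a\in A_k$, form a basis of $H$. We compute determinants of $d$ elements of $H$ by omitting the coordinate $j=0$.

\begin{definition}
    Let $J(z)$ be the matrix with rows $J_k(z)=\sum_{a\in A_k}c^k_az^av^k_a$. The \emph{symbol} of $\A$ is the operator $\Phi(z)=J(1)^{-1}J(z)$, which takes $\xi$ to $\eta$. We put
    \begin{equation*}
        P(\nu,z)=\det(\Phi(z)-\nu),\qquad D(z)=\det\Phi(z).
    \end{equation*}
\end{definition}

Here $J(1)=(\ell^{A_k}_j\mu_j)$ has rank $d$ by Corollary~\ref{cor:nonzero}. The coefficients of $P$ lie in $\Q(\lambda_0,\dots,\lambda_d)[z^{\pm1}]$ and are symmetric in the $\lambda_j$. Since $\sum_a c^k_a\lambda_i^a=\mu_i$ for every $k$, the $j$th coordinate vector is an eigenvector whenever $z\lambda_j=\lambda_i$:
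\begin{equation}\label{eq:known}
    P(\mu_i/\mu_j,\ \lambda_i/\lambda_j)=0.
\end{equation}

\begin{example}\label{ex:uniform}
    Let $A_k=I+s_k$ with $I=\{i_1<\dots<i_d\}$, and write $x^{-s_k}w=\sum_t\Gamma_{kt}x^{i_t}$. All the bases $\{v^k_a\}$ agree up to scale, and in this basis $J(z)=\diag(z^{s_k})\,\Gamma\diag(z^{i_t})$. Hence $\Gamma$ is invertible and
    \begin{equation*}
        D(z)=z^{\sum s_k+\sum i_t}.
    \end{equation*}
    Moreover, $w^{-1}=\sum_k(\Gamma^{-1})_{tk}x^{-s_k-i_t}$ for each $t$. The sets $\{-s_k-i_t\}_{k=1}^d$ form a configuration, so all entries of $\Gamma^{-1}$ are nonzero by Corollary~\ref{cor:nonzero}.
\end{example}

\begin{definition}
    Let $V_\zeta\cong\Q^d$ be the space of functions on the roots of $P(\cdot,\zeta)$ in $\overline K$. The \emph{space of relations} $\Rel\subset\bigoplus_\zeta V_\zeta$ is spanned by the integer vectors $m$ for which $\prod\nu^{m(\nu)}$ is a constant.
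\end{definition}

We will see in \eqref{eq:iterated} that the roots are distinct and nonzero.

\begin{prop}\label{prop:bound}
    The map $T_\A$ has at most $d+\dim\Rel$ independent rational first integrals on $\P_n$. If $\Rel=0$, then every rational first integral is a function of the monodromy.
\end{prop}

\begin{proof}
    Take a very general $\lambda\in\C^{d+1}$. The corresponding level set of the monodromy is birational to the irreducible variety of polygons with $M=\diag(\lambda_j^n)$, modulo diagonal matrices. The exponential polygon is a fixed point of $T_\A$ on this variety. The perturbations with $z^n=1$ span its tangent space, and $z=1$ corresponds to the diagonal matrices. Thus the multipliers are the roots of all the $P(\cdot,\zeta)$. As $\lambda$ is very general, every multiplicative relation between them comes from $\Rel$. By Proposition~\ref{prop:FGZ}, at most $\dim\Rel$ integrals are independent on the level set.
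\end{proof}

\subsection{Limits of the symbol}

\begin{definition}
    Let $b^+$ be the smallest of the numbers $\max A_k$. The \emph{truncation} $\A^+$ is obtained by discarding the set containing $b^+$ and deleting the maximum of every other set. Similarly, let $b^-$ be the largest of the numbers $\min A_k$. Then $\A^-$ is obtained by discarding the set containing $b^-$ and deleting the minimum of every other set.
\end{definition}

Both truncations are configurations in dimension $d-1$.

\begin{prop}\label{prop:limit}
    Let $d\geq2$.
    \begin{enumerate}[\upshape(a)]
        \item As $\omega\to0$, we have $P_\A\to(z^{b^+}-\nu)P_{\A^+}$.
        \item As $\e\to0$, we have $P_\A\to(z^{b^-}-\nu)P_{\A^-}$.
        \item If $d\geq3$ and the two truncations discard different sets, then $P_\A$ is regular at the generic point of $\e=\omega=0$.
    \end{enumerate}
\end{prop}

\begin{proof}
    Let $b^+\in A_1$, and write $w=(w',\omega^{-b^+}y)$. By \eqref{eq:covector}, the equations $\ell^{A_k}(w)=0$ tend to
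    \begin{equation*}
        \ell^{A_1'}(w')=y\,\ell^{A_1'}(x^{b^+}),\qquad \ell^{A_k'}(w')=0\quad(k>1).
    \end{equation*}
    In the limit, therefore, $w'$ is the vector attached to $\A^+$. Each set $\{x^a:a\in A_k\}$ is a basis of $R'$, so the $c^k_a$ tend to the coordinates of $w'$ in this basis. In particular $y=\lim c^1_{b^+}$, which is nonzero by Corollary~\ref{cor:nonzero}. For $k>1$ the coefficient of $x^{\max A_k}$ tends to zero, and $J_k(z)$ tends to the corresponding row for $\A^+$, followed by a zero. The last entry of $J_1(z)$ tends to a nonzero multiple of $z^{b^+}$. Expanding $\det(J(z)-\nu J(1))$ along the last column proves (a), and (b) follows by reflection.

    For (c), apply \eqref{eq:covector} at both ends. With $\alpha_k=\min A_k$ and $\tau_k=\max A_k$, we get
    \begin{equation}\label{eq:both}
        \ell^{A_k}=(\e^{-\alpha_k}p_k,\ \ell_k^\circ,\ \omega^{\tau_k}p'_k),
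    \end{equation}
    where $p_k,p_k',\ell_k^\circ$ are regular at $\e=\omega=0$. There $p_kp_k'\neq0$, and $\ell^\circ_k$ is the covector of $A_k\setminus\{\alpha_k,\tau_k\}$ in the variables $\lambda_1,\dots,\lambda_{d-1}$. It follows that $\{v^k_a\}_{a\in A_k}$ tends to a basis of $H$. Hence $J_k(z)$ is regular wherever $J_k(1)$ is.

    Now write $w=(\e^{b^-}y_0,w^\circ,\omega^{-b^+}y_d)$. In the limit, the $d-2$ sets that are not discarded determine $w^\circ$, and the other two determine $y_0$ and $y_d$. All these coordinates are nonzero by Lemma~\ref{lem:transversal} and Corollary~\ref{cor:nonzero}. So $J(1)$ is regular and has rank $d$ at $\e=\omega=0$.
\end{proof}

By the \emph{iterated limit} we mean sending $\lambda_d,\lambda_{d-1},\dots,\lambda_2$ to infinity, in this order. In dimension one $\A=\{\{a\}\}$ and $P=z^a-\nu$. Thus in the iterated limit
\begin{equation}\label{eq:iterated}
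    P(\nu,z)\to\prod_{k=1}^d(z^{a_k}-\nu)\qquad\text{for some }a_k\in A_k .
\end{equation}
We put $\sigma=\sum a_k$ and $\widehat D(z)=z^{-\sigma}D(z)$. Note that $\widehat D(1)=1$.


\section{Relations between the multipliers}\label{sec:relations}

Let $\A^\flat$ be the plane configuration obtained from $\A$ by applying $d-2$ times the truncation $\A\mapsto\A^+$. It consists of the two smallest elements of two of the sets $A_k$. The goal of this section is the following result.

\begin{theorem}\label{thm:generic}
    If $\A^\flat$ is not uniform, then $\Rel=0$ for all large primes $n$, and every rational first integral of $T_\A$ on $\P_n$ is a function of the monodromy. This applies, in particular, when the first gaps of the $A_k$ are pairwise distinct.
\end{theorem}

We first treat the plane, and then find the Galois group of the multipliers. Let $L_\zeta$ be the splitting field of $P(\cdot,\zeta)$ over $K$.

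\subsection{The plane}

\begin{lemma}\label{lem:plane}
    Let $d=2$.
    \begin{enumerate}[\upshape(a)]
        \item The polynomial $P(\cdot,\zeta)$ is irreducible over $K$.
        \item If $\A$ is uniform, then $L_\zeta=L_{\zeta'}$ only for $\zeta'=\zeta^{\pm1}$. The roots at $\zeta$ and the roots at $\zeta^{-1}$ have the same nonconstant ratio.
        \item If $\A$ is not uniform, then $\Rel=0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) At $\lambda^*=(1,\zeta,\zeta^2)$ the four vertices are distinct points $(1,t,t^2)$ of a conic, where $t$ runs over $n$th roots of unity. The two chords have equations of the form $tt'X_0-(t+t')X_1+X_2=0$. So $w$ and the $c^k_a$ are regular at $\lambda^*$, with $\mu_0\mu_2\neq0$ and $\mu_1^2\neq\mu_0\mu_2$. In particular, $\mu_1\Phi(\zeta)$ is regular at $\lambda^*$.

    Consider the divisors $\lambda_1=\zeta\lambda_0$ and $\lambda_2=\zeta\lambda_1$ through $\lambda^*$. A cyclic permutation of the variables takes the first to the second, so $\mu_1$ vanishes identically on neither. Suppose that the roots of $P(\cdot,\zeta)$ lie in $K$. Each is then fixed by cyclic permutations. By \eqref{eq:known}, one root $\varphi$ equals $\mu_1/\mu_0$ on the first divisor, and hence $\mu_2/\mu_1$ on the second. The function $\mu_1\varphi$ is integral over the local ring at $\lambda^*$, so it is regular there. Thus $\mu_1^2/\mu_0=\mu_2$ at $\lambda^*$, a contradiction.

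    (b) A translation of $\A$ multiplies $\Phi$ by a power of $z$, so let $\A=\{\{0,l\},\{s,s+l\}\}$. As in Example~\ref{ex:uniform}, we find
    \begin{equation*}
        P=\kappa(1-\nu)(z^{s+l}-\nu)+(1-\kappa)(z^l-\nu)(z^s-\nu)
    \end{equation*}
    for some $\kappa\in K$, which is nonconstant by (a). Choose $\zeta^{1/2}$ to be an $n$th root of unity. The roots are $z^{(s+l)/2}\rho^{\pm1}$, where $\rho+\rho^{-1}=h_0+\kappa h_1$ and
    \begin{equation*}
        h_0=z^{(s-l)/2}+z^{(l-s)/2},\qquad h_1=z^{(s+l)/2}+z^{-(s+l)/2}-h_0 .
    \end{equation*}
    This gives the second claim. The discriminant vanishes where $\kappa=\kappa_\pm=(\pm2-h_0)/h_1$. All but finitely many level sets of $\kappa$ are reduced, so $L_\zeta$ determines the set $\{\kappa_+(\zeta),\kappa_-(\zeta)\}$. It therefore determines $h_0(\zeta)$ up to sign, and hence $\zeta$ up to inversion.

    (c) Let $\A=\{\{0,l\},\{s,s+l'\}\}$ with $l>l'$. We restrict to the curve $\lambda=(1,\theta,u)$, where $\theta$ is a primitive $l$th root of unity. There $\ell^{A_1}=(1,-1,0)$ and
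    \begin{equation*}
        w=(1,1,\mu),\qquad \mu=cu^s+(1-c)u^{s+l'},
    \end{equation*}
    where the constant $c$ is defined by $c\theta^s+(1-c)\theta^{s+l'}=1$. The symbol is triangular, with eigenvalues
    \begin{equation*}
        \nu_1(z)=\alpha+(1-\alpha)z^l,\qquad
        \nu_2(z)=z^s\,\frac{c+(1-c)(zu)^{l'}}{c+(1-c)u^{l'}},
        \qquad\text{where }\alpha=\frac{\mu-u^l}{1-u^l}.
    \end{equation*}
    The function $\alpha$ is nonconstant, since $s,s+l'\notin\{0,l\}$. So $\nu_1(\zeta)$ has a zero $u\in\C^*$ with $u^l\neq1$, at which all other $\nu_1(\zeta')$ are finite and nonzero. With $t=\zeta^l$, this zero satisfies
    \begin{equation}\label{eq:six}
        cu^s+(1-c)u^{s+l'}-u^l=t\big(cu^s+(1-c)u^{s+l'}-1\big).
    \end{equation}

    We claim that $u$ is not a zero or a pole of any $\nu_2(\zeta')$. Otherwise $c\neq0,1$ and $u=u_0\zeta^j$, where $u_0^{l'}=-c/(1-c)$. If $j\equiv0 \pmod n$, then \eqref{eq:six} reads $t=u_0^l$, which is impossible. If $j\not\equiv0$, then the three powers of $\zeta$ on each side of \eqref{eq:six} are distinct, so the terms must match in pairs:
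    \begin{equation*}
        \{js,\ j(s+l'),\ jl\}\equiv\{l+js,\ l+j(s+l'),\ l\}\pmod n .
    \end{equation*}
    Taking sums gives $j\equiv3$, and then $s=l'=l/3$. One of the matched pairs is $(1-c)u^{s+l'}=tcu^s$. It gives $t=-\zeta^{jl'}$, which is absurd because $n$ is odd. This proves the claim.

    Consequently every relation vanishes on the root specializing to $\nu_1(\zeta)$. The same holds for its Galois conjugates, so by (a) it vanishes on both roots.
\end{proof}

\subsection{The Galois group}

\begin{prop}\label{prop:galois}
    For every configuration, the Galois group of $P(\cdot,\zeta)$ over $K$ is $S_d$.
\end{prop}

\begin{proof}
    We use induction, starting from Lemma~\ref{lem:plane}(a). Let $d\geq3$. By Proposition~\ref{prop:limit}(a), the decomposition group at $\omega=0$ fixes the root tending to $\zeta^{b^+}$ and acts as $S_{d-1}$ on the others. So it suffices to prove irreducibility. If this fails, then $P=(\varphi-\nu)Q$, where $\varphi\in K$ and $Q$ is irreducible. As the only root in $K$, the function $\varphi$ is symmetric in the $\lambda_j$. It equals $\zeta^{b^+}$ on $\omega=0$ and $\zeta^{b^-}$ on $\e=0$.

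    If the two truncations discard different sets, then $\varphi$ is regular at $\e=\omega=0$ by Proposition~\ref{prop:limit}(c). This contradicts $b^+\neq b^-$.

    Suppose instead that both discard $A_1$. Let $b_2^-\in A_{k'}$ be the second largest minimum, and $b_2^+\in A_{k''}$ the second smallest maximum. Write $w=(\e^{b_2^-}y_0,w^\circ,\omega^{-b_2^+}y_d)$, and blow up $\e=\omega=0$ with weights so that
    \begin{equation*}
        t=\omega^{b_2^+-b^+}/\e^{b^--b_2^-}
    \end{equation*}
    becomes a regular map to $\CP^1$. On the exceptional curve, by \eqref{eq:both}, the equation $\ell^{A_1}(w)=0$ says that $y_d/y_0$ is a nonzero multiple of $t$. With $y_0=1$, the remaining equations give $w^\circ=u+tu'$. Here $u$ spans the common kernel of the $\ell^\circ_k$ with $k\neq1,k'$, and $u'$ spans that of the $\ell_k^\circ$ with $k\neq1,k''$. Neither vector has a zero coordinate. After rescaling, the first row of $J(1)$ tends to $(1,0,\dots,0,-1)$, the other rows converge, and $\det J(1)$ tends to a nonzero multiple of $\prod_{j=1}^{d-1}(u_j+tu_j')$. Thus $P$ is regular along the exceptional curve away from the zeros of this product. This includes $t=0$ and, by reflection, $t=\infty$. Denote its restriction by $P_t$.

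    The poles of $P_t$ are simple and lie in one orbit of the permutations of $\lambda_1,\dots,\lambda_{d-1}$. Indeed, if $k'\neq k''$, then $u$ and $u'$ are not proportional, so by symmetry the ratios $u_j/u_j'$ are pairwise distinct. If $k'=k''$, then the product is the $(d-1)$st power of a linear factor which also divides $d-2$ rows of $J(z)$.

    The restriction of $\varphi$ is a root of $P_t$. At $t=0$ it equals $\zeta^{b^+}$, a simple root of $P_0$, so it is invariant under the deck transformations of the exceptional curve over the $t$-line. It is therefore a rational function of $t$. Since it equals $\zeta^{b^-}$ at $t=\infty$, it has a pole, and by symmetry it has a pole at every pole of $P_t$. By Gauss's lemma the restriction of $Q$ has no poles, so it does not depend on $t$. Comparing $t=0$ with $t=\infty$, we obtain
    \begin{equation*}
        (\zeta^{b_2^-}-\nu)P_{(\A^+)^-}=(\zeta^{b_2^+}-\nu)P_{(\A^-)^+}.
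    \end{equation*}
    The last factor is irreducible of degree at least $2$ if $d\geq4$. If $d=3$, it is $\zeta^a-\nu$ for the middle element $a$ of some $A_k$. In either case $\zeta^{b_2^-}$ is not a root of the right-hand side, a contradiction.
\end{proof}

The space $V_\zeta$ is thus the sum of the constant functions and the absolutely irreducible Galois module $V_\zeta^1$ of functions with zero sum. Since $\Rel$ is Galois invariant, it splits as
\begin{equation*}
    \Rel=\Rel_0\oplus\Rel_1,\qquad \Rel_1\subset\bigoplus_\zeta V^1_\zeta,
\end{equation*}
where $\Rel_0$ is the space of relations between the determinants $D(\zeta)$.

\begin{lemma}\label{lem:inherit}
    Let $d\geq3$, and let $\mathcal B$ be one of $\A^\pm$. If $\Rel=0$ for $\mathcal B$, then $\Rel=0$ for $\A$, and likewise for $\Rel_1$. If $L_\zeta=L_{\zeta'}$ for $\A$, then the same holds for $\mathcal B$.
\end{lemma}

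\begin{proof}
    In the limits of Proposition~\ref{prop:limit}, one root of each $P(\cdot,\zeta)$ becomes a nonzero constant. Hence a relation for $\A$, restricted to the other $d-1$ roots, is a relation for $\mathcal B$. We may apply this to all its Galois conjugates. Under the first hypothesis the relation then vanishes on any $d-1$ of the roots, and under the second it is constant on any $d-1$ of them. As $d\geq3$, it is zero or constant on all of them. The last claim follows by passing to residue fields, since the limiting polynomials are separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
    Combine Lemma~\ref{lem:plane}(c), Lemma~\ref{lem:inherit}, and Proposition~\ref{prop:bound}.
\end{proof}


\section{Non-integrability of all non-uniform configurations}\label{sec:nonint}

We now drop the assumption on $\A^\flat$.

\begin{theorem}\label{thm:main}
    Let $\A$ be a non-uniform configuration in dimension $d\geq2$. As $n\to\infty$ through the primes, $T_\A$ has at most $\frac{d-1}2n+o(n)$ independent rational first integrals on $\P_n$. In particular, $T_\A$ is not Liouville integrable for any large prime $n$.
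\end{theorem}

\begin{example}
    Both truncations of $\{\{0,2,4\},\{1,3,5\},\{6,8,11\}\}$ are uniform, so the limits of Proposition~\ref{prop:limit} do not distinguish this map from a map $T_{I,J}$.
\end{example}

The proof divides according to the following property of the determinant.

\begin{definition}
    A configuration is \emph{balanced} if $\widehat D(z)=\widehat D(1/z)$.
\end{definition}

By \eqref{eq:iterated}, this is equivalent to $D(z)/D(1/z)$ being a power of $z$. So the reflection and the truncations of a balanced configuration are balanced.

\subsection{Counting relations}

\begin{lemma}\label{lem:det}
    If $\A$ is not balanced, then $\dim\Rel_0=o(n)$.
\end{lemma}

\begin{proof}
    Put $\lambda_j=t^{N_j}$ with $N_0\ll\dots\ll N_d$. Then $\widehat D\to1$ as $t\to\infty$, and still $\widehat D(z)\neq\widehat D(1/z)$. The coefficients of $\log\widehat D$ as a series in $1/t$ are Laurent polynomials in $z$ vanishing at $z=1$. They are not all even under $z\mapsto1/z$. They are not all odd either, since $\widehat D(z)\widehat D(1/z)=1$ would force $\widehat D=1$. For each sign, fix a coefficient $F^\pm=\sum_kF^\pm_kz^k$ such that $F^\pm_k\pm F^\pm_{-k}\neq0$ for some $k>0$.

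    Every $(m_j)\in\Rel_0$ satisfies $\sum_jm_jF^\pm(\zeta^j)=0$. Since $D$ is defined over $\Q$, the space $\Rel_0$ is invariant under $(\Z/n)^*$. Hence $\Rel_0\otimes\C$ is spanned by Dirichlet characters $\vartheta$. If such a character is nontrivial and $\vartheta(-1)=\pm1$, then dividing by its Gauss sum gives
    \begin{equation}\label{eq:char}
        \sum_{k>0}(F^\pm_k\pm F^\pm_{-k})\,\overline{\vartheta(k)}=0 .
    \end{equation}
    This is a fixed nontrivial polynomial equation on the values of $\overline\vartheta$ at finitely many primes. A fixed rational number other than $\pm1$ is not congruent to $\pm1$ modulo large $n$. So by Weyl's criterion these values become equidistributed in a torus as $n\to\infty$, for the characters of each parity. The solutions of \eqref{eq:char} form a closed set of measure zero in this torus, and therefore account for $o(n)$ characters.
\end{proof}

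\begin{lemma}\label{lem:standard}
    Let $d\geq3$. Then $\dim\Rel_1\leq(d-1)(n-1)/2$. If $\A$ is balanced and $\Rel_1\neq0$ for infinitely many primes $n$, then $D$ has no simple root in $\overline K{}^*$, and $\widehat D(\lambda_0/\lambda_1)^2=1$.
\end{lemma}

\begin{proof}
    By Theorem~\ref{thm:generic} we may assume that $\A^\flat$ is uniform. By Lemmas~\ref{lem:plane}(b) and~\ref{lem:inherit}, the modules $V^1_\zeta$ and $V^1_{\zeta'}$ can then be isomorphic only if $\zeta'=\zeta^{\pm1}$.

    We will use the following observation. Suppose that the Galois group permutes $\psi_1,\dots,\psi_d\in\overline K{}^*$ as it does the roots of $P(\cdot,\zeta)$, and that their ratios are constant. Then they are all equal. Indeed, $c=\psi_s/\psi_t$ is the same for all $s\neq t$, and three distinct indices give $c^2=c$. Applied to the roots themselves, this shows that $\Rel_1$ contains no $V^1_\zeta$. The bound on $\dim\Rel_1$ follows.

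    Now let $\A$ be balanced and $\Rel_1\neq0$. Then $\Rel_1$ contains the graph of an isomorphism $V^1_\zeta\cong V^1_{1/\zeta}$. The two actions of $S_d$ on the roots have the same character, so there is an equivariant bijection $\nu_s\mapsto\nu_s'$ from the roots at $\zeta$ to those at $1/\zeta$. By Schur's lemma, there are nonzero integers $a,a'$ such that $(\nu_s/\nu_t)^a(\nu'_s/\nu'_t)^{a'}$ is constant for all $s,t$. In each truncation from dimension at least $3$, the root that becomes constant is the only one fixed by the decomposition group. The bijection therefore matches these roots. Passing to $\A^\flat$ and using Lemma~\ref{lem:plane}(b), we get $a'=\pm a$. By the observation, either $\nu_s/\nu_s'$ or $\nu_s\nu_s'$ is an element $\psi\in K$ independent of $s$.

    In the first case $\psi^d=D(\zeta)/D(1/\zeta)$ is constant. But $\psi$ equals $\zeta^{2b^+}$ on $\omega=0$ and $\zeta^{2b^-}$ on $\e=0$, which is impossible. So for $z=\zeta$,
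    \begin{equation}\label{eq:pairing}
        \Phi(1/z)\ \text{ and }\ \psi(z)\Phi(z)^{-1}\ \text{ have the same spectrum, where }\ \psi(z)=\frac{\tr\Phi(1/z)}{\tr(\Phi(z)^{-1})} .
    \end{equation}
    If this happens for infinitely many $\zeta$, then \eqref{eq:pairing} is an identity in $z$. Taking determinants gives $\psi^d=\widehat D^2$, so $D$ has no simple nonzero root.

    Finally, put $z=\lambda_0/\lambda_1$. By \eqref{eq:known} and \eqref{eq:pairing}, both $\mu_1/\mu_0$ and $\psi(z)\mu_1/\mu_0$ are roots of $P(\cdot,1/z)$. By \eqref{eq:iterated}, in the iterated limit $\psi(z)\to1$, while the roots remain distinct. Hence $\psi(z)=1$ and $\widehat D(z)^2=1$.
\end{proof}

\subsection{Configurations with uniform truncations}

It remains to rule out the conclusion of Lemma~\ref{lem:standard} when the truncations give no information.

\begin{prop}\label{prop:corner}
    Let $d\geq3$. Suppose that $\A$ is balanced and non-uniform, and that $\A^+$ and $\A^-$ are uniform. Then, possibly after a reflection, $D$ has a simple root in $\overline K{}^*$ or $\widehat D(\lambda_0/\lambda_1)^2\neq1$.
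\end{prop}

We begin by describing such configurations. Let $B$ and $C$ be the sets discarded in $\A^+$ and $\A^-$, and call the others \emph{middle sets}. The sets other than $B$ have the same first $d-2$ gaps, and the sets other than $C$ have the same last $d-2$ gaps. So the middle sets are translates $I+s_k$ of one set $I=\{i_1<\dots<i_d\}$.

Suppose that $B=C$. Then by Proposition~\ref{prop:limit} and Example~\ref{ex:uniform}, the two limits of $D$ are powers of $z$ whose exponents differ by $(i_d-i_1)-(\max B-\min B)>0$. This cannot happen for a balanced configuration. Hence $B\neq C$, and
\begin{equation*}
    B=\{\beta,i_2,\dots,i_d\}+s_B,\qquad C=\{i_1,\dots,i_{d-1},\gamma\}+s_C,\qquad s_B<s_k<s_C,
\end{equation*}
with $(\beta,\gamma)\neq(i_1,i_d)$. After a reflection we may assume that $\beta\neq i_1$, and also that $i_2-i_1\leq i_d-i_{d-1}$ if $\gamma\neq i_d$. Setting $N=i_d-\beta$, we then have
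\begin{equation}\label{eq:wlog}
    \gamma=i_d\qquad\text{or}\qquad N>i_{d-1}-i_1 .
\end{equation}

From now on we translate each set back by its shift, which multiplies the rows of $J(z)$ by powers of $z$. For $k\neq B$, let $\tau_k\in\{i_d,\gamma\}$ be the maximum of the translated set, and put
\begin{equation*}
    g_k=\tau_k-i_{d-1},\qquad q_k=\tau_k+s_k-b^+>0,\qquad e=\min_{k\neq B}g_k<N .
\end{equation*}
Let $\Gamma$ be the matrix of Example~\ref{ex:uniform} for $\A^+$. Let $c_p$ be the limits as $\omega\to0$ of the coefficients in row $B$, so that $y=c_{i_d}$ in the notation of Proposition~\ref{prop:limit}. That proof and the last coordinate of $w$ give
\begin{equation}\label{eq:coeffs}
    c^k_{i_t}=\Gamma_{kt}+\O(\omega)\quad(t<d),\qquad c^k_{\tau_k}=\omega^{q_k}\big(y+\O(\omega)\big)+\O(\omega^{g_k}).
\end{equation}
Let $\ell'$ and $\ell'_B$ be the covectors on $R'$ of $\{i_1,\dots,i_{d-1}\}$ and $\{\beta,i_2,\dots,i_{d-1}\}$. Put $u_t=(\ell'_j\lambda_j^{i_t})_j$ and $u_0=(\ell'_{B,j}\lambda_j^\beta)_j$. The leading corrections to $\widehat D$ will be expressed through
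\begin{equation*}
    S_k=c_\beta\,(\Gamma^{-1})_{d-1,k}\,\frac{\ell'(x^{\tau_k})}{\ell'_B(x^{i_d})}\,\frac{\det(u_0,u_1,\dots,u_{d-2})}{\det(u_1,\dots,u_{d-1})},
    \qquad E=\frac1y\sum_{g_k=e}\Gamma_{k,d-1}S_k .
\end{equation*}

\begin{lemma}\label{lem:orders}
    Let $\ord$ denote the order in $\e$, and let $r=\ord c_\beta$. Then $1\leq r\leq i_2-\beta$. For a middle set we have $\ord S_k=r$, while $r\leq\ord E\leq\ord S_C<\infty$.
\end{lemma}

\begin{proof}
    Apply the mirror image of the proof of Proposition~\ref{prop:limit}(a) to $\A^+$. The set discarded is the one coming from $C$. The vector attached to $\A^+$ has the form $(\e^{b^-}y_0,w'')$, where $y_0$ has a nonzero limit and $w''$ tends to the vector attached to $(\A^+)^-$. The coordinate $j=0$ gives
    \begin{equation*}
        c_\beta=\e^{b^--\beta-s_B}y_0-\sum_{p>\beta}\e^{p-\beta}c_p .
    \end{equation*}
    The $c_p$ with $p>\beta$ tend to the coordinates of $w''$ in a basis, so their limits are nonzero by Corollary~\ref{cor:nonzero}. In particular $\ord y=0$. Since $b^-\neq i_2+s_B$, the two leading terms above cannot cancel, and the bounds on $r$ follow.

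    By the same corollary, all $\Gamma_{Ct}$ have nonzero limits. In the middle rows $\Gamma_{k1}\to0$, and the remaining block tends to the matrix of Example~\ref{ex:uniform} for $(\A^+)^-$. Hence $\Gamma^{-1}$ is bounded, and $(\Gamma^{-1})_{d-1,k}$ has a nonzero limit for middle $k$. The entry $(\Gamma^{-1})_{d-1,C}$ is nonzero and tends to zero.

    Normalize $\ell'$ and $\ell'_B$ by the mirror image of \eqref{eq:covector}. Their components with $j\geq1$ then tend to the same covector $\ell''$, that of $\{i_2,\dots,i_{d-1}\}$. So the first fraction in $S_k$ has a nonzero limit. The second tends to a ratio of generalized Vandermonde determinants, with exponents $\{\beta,i_1,\dots,i_{d-2}\}$ and $\{i_1,\dots,i_{d-1}\}$. This is nonzero because $\beta\neq i_1$. Thus $\ord S_k=r$ for middle $k$, and $r<\ord S_C<\infty$.

    If only $C$ occurs in the sum defining $E$, then $\ord E=\ord S_C$. Otherwise all middle sets occur, and the identity $\sum_k\Gamma_{k,d-1}(\Gamma^{-1})_{d-1,k}=1$ gives $\ord E=r$.
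\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
    We find an edge of the Newton polygon of $\widehat D$ with respect to $\omega$. Expand $\det J(z)$ by choosing one vertex in each row, and then expand along the last column. The denominator $\det J(1)$ has a nonzero limit. We say that a term has \emph{depth} $m$ if it contributes to $z^{-m}$ in $\widehat D$. The depth is $i_1+\dots+i_d$ minus the sum of the chosen vertices.

    Suppose first that, in the minor complementary to the last column, the rows other than $B$ choose distinct vertices. By \eqref{eq:covector} and \eqref{eq:coeffs}, we have the following bounds.
    \begin{center}
    \renewcommand{\arraystretch}{1.2}
    \begin{tabular}{l|c|c}
        last column taken from & depth at most & order in $\omega$ at least\\ \hline
        row $B$, vertex $p$ & $i_d-p$ & $i_d-p$\\
        row $k\neq B$, vertex $i_{d-1}-h$ with $h\geq0$ & $N+h$ & $g_k+h$\\
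        row $k\neq B$, vertex $\tau_k$ & $N-g_k$ & $\min(g_k,q_k)$
    \end{tabular}
    \end{center}
    If two of these rows choose the same vertex, then the minor vanishes, unless one of them is $C$ and $\gamma\neq i_d$. In that case the minor is $\O(\omega^e)$ by \eqref{eq:covector}, so the bound on the order increases by $e$. The bound on the depth increases by at most $i_{d-1}-i_1$, which is less than $N$ by \eqref{eq:wlog}.

    Let $\rho>1$ be the largest of the numbers $N/e$ and $(N-g_k)/q_k$, $k\neq B$. We have shown that the depth of every term is at most $\rho$ times its order. For positive depth, equality requires that $B$ choose $\beta$ and that the other rows of the minor choose $i_1,\dots,i_{d-2}$. Summing these terms, we obtain
    \begin{equation}\label{eq:edge}
        \pm E\,\omega^ez^{-N}\quad\text{if }\rho=N/e,\qquad\qquad
        \pm S_k\,\omega^{q_k}z^{g_k-N}\quad\text{if }\rho=(N-g_k)/q_k .
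    \end{equation}
    (In the second case $q_k<e\leq g_k$.) These coefficients are nonzero by Lemma~\ref{lem:orders}. Together with the constant term $1$, they form an edge of the Newton polygon.

    \smallskip
    \emph{Case 1: no middle set occurs in the second part of \eqref{eq:edge}.} The edge polynomial is either a binomial or the trinomial $1\pm S_CX^{N-g_C}\pm EX^N$. A trinomial has no nonzero triple root. So if it has no simple root, it is a square, necessarily of a binomial, and then $S_C^2=\pm4E$. This contradicts Lemma~\ref{lem:orders}, since $2\ord S_C>\ord E$. The edge polynomial thus has a simple root, which lifts to a simple root of $D$.

    \smallskip
    \emph{Case 2: $\rho=(N-g_k)/q_k$ for a middle set $k$.} Put $q=q_k<e$. This set has the smallest shift among the middle sets. Also $q_C>q$, because otherwise $g_C<g_k$ and $(N-g_C)/q_C>\rho$. Therefore every term of nonzero depth has order at least $q$, and
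    \begin{equation}\label{eq:first}
        \widehat D(z)=1+\omega^q\sum_{m\neq0}G_m(z^m-1)+\O(\omega^{q+1}).
    \end{equation}
    In a term contributing to $G_m$, row $k$ chooses $i_d$, and the rows other than $k$ and $B$ choose all but one of $i_1,\dots,i_{d-1}$. So $m=p-i_t$, where $p$ is the vertex chosen by $B$ and $t<d$.

    Now let $\e\to0$. For $m<i_2-i_{d-1}$ we must have $p=\beta$. Then $\pm G_m$ is given by the formula for $S_k$, with $(\Gamma^{-1})_{tk}$ in place of $(\Gamma^{-1})_{d-1,k}$ and with $u_t$ omitted from the numerator instead of $u_{d-1}$. Hence $\ord G_m\geq r$ for these $m$, with equality for the smallest exponent $m=\beta-i_{d-1}$. Moreover $\ord G_m\geq1$ for all $m$, because $\widehat D$ is regular at $\e=\omega=0$ and equals $1$ on $\e=0$, by Proposition~\ref{prop:limit}.

    Substitute $z=\lambda_0/\lambda_1=\e/\lambda_1$ in \eqref{eq:first}. The term $G_mz^m$ with $m=\beta-i_{d-1}$ has order
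    \begin{equation*}
        r+\beta-i_{d-1}\leq i_2-i_{d-1}\leq0,
    \end{equation*}
    and every other term of the sum has strictly larger order. So the coefficient of $\omega^q$ is nonzero, and $\widehat D(\lambda_0/\lambda_1)^2\neq1$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We claim that if $\A$ is non-uniform and balanced, then $\Rel_1=0$ for all large primes $n$. For $d=2$ this follows from Lemma~\ref{lem:plane}(c). Let $d\geq3$. If one of $\A^\pm$ is non-uniform, then the claim follows by induction from Lemma~\ref{lem:inherit}. If both are uniform, it follows from Lemma~\ref{lem:standard} and Proposition~\ref{prop:corner}, since reflection does not change $\dim\Rel_1$.

    For $d=2$ the theorem is contained in Theorem~\ref{thm:generic}, so let $d\geq3$. If $\A$ is balanced, then $\dim\Rel=\dim\Rel_0\leq n-1\leq\frac{d-1}2n$. If it is not, then $\dim\Rel\leq\frac{d-1}2n+o(n)$ by Lemmas~\ref{lem:det} and~\ref{lem:standard}. Proposition~\ref{prop:bound} now gives the stated bound, which for large $n$ is less than $\frac12\dim\P_n=\frac d2n$.
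\end{proof}

\begin{remark}
    Passing to an iterate of $T_\A$ raises all multipliers to the same power and leaves $\Rel$ unchanged. Theorems~\ref{thm:generic} and~\ref{thm:main} therefore hold for every iterate. In particular, they also exclude integrable dynamics with jumps between tori, as considered in Section~3 of~\cite{KS15}.
\end{remark}

\begin{remark}
    If two diagonals share the vertex $b^+$, then the limit $\lambda_d\to\infty$ involves the hyperplane joining that vertex to an intersection of two diagonals. In general this is no longer a map of the form \eqref{eq:map}. An extension of our induction to diagonals with common vertices would have to treat this larger class of constructions.
\end{remark}


\end{document}
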